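\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\RTB}{\mathtt{RTB}}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\St}{\mathrm{St}}

\title{A Short Proof for Mean-Payoff Taxman Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em bidding game} is a two-player game on a graph in which every move of the token is sold at auction. Under {\em taxman} bidding with parameter $\tau\in[0,1]$, the winner of an auction pays his bid and the loser receives a $\tau$-fraction of it. The endpoints $\tau=1$ and $\tau=0$ are known as {\em Richman} and {\em poorman} bidding. Avni, Henzinger, and \v{Z}ikeli\'c proved that a strongly-connected mean-payoff taxman game with budget ratio $r$ has the same value as the game in which the turns are assigned by a coin with bias $F(\tau,r)=\frac{r+\tau(1-r)}{1+\tau}$. We give a short, self-contained proof of their theorem. It rests on a linear function of the two budgets, the {\em surplus}, which changes in each auction like the capital of a gambler who bets on a coin with exactly this bias. A player bids in proportion to his surplus. The surplus is bounded, and one logarithmic inequality turns this bound into a bound on the payoff. The argument treats all $\tau$ at once, never perturbs the coin, and assumes no theorem about stochastic games. A few more lines give strategies that attain the value with no error.
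\end{abstract}

\section{Introduction}
In a graph game, two players push a token along the edges of a finite graph, and the infinite path it traces decides the outcome. For the {\em mean-payoff} objective, the outcome is the long-run average weight of the path, which one player, Max, wants high and the other, Min, wants low. In the {\em bidding games} of Lazarus et al.~\cite{LLPSU99,LLPU96}, the players hold budgets and each move goes to the higher bidder. His payment goes to the opponent under {\em Richman} bidding and leaves the game under {\em poorman} bidding. Under {\em taxman} bidding, the opponent receives a fixed fraction $\tau$ of it.

Although no randomness is involved, these games are governed by {\em random-turn based} games, in which a coin decides who moves. On a strongly-connected graph, the mean-payoff value under Richman bidding is the one given by a fair coin~\cite{AHC19}. Under poorman bidding, the bias of the coin is Max's share $r$ of the initial money~\cite{AHI18}. Avni, Henzinger, and \v{Z}ikeli\'c~\cite{AHZ19} proved the common generalization: under taxman bidding, the bias is
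\[
F(\tau,r)=\frac{r+\tau(1-r)}{1+\tau}.
\]
This is the theorem that we reprove.

The difficulty is to decide how much to bid. In~\cite{AHZ19}, Max follows an auxiliary walk on a half-line. Each position carries a budget ratio and a scaling factor for the bids, and these must meet four conditions, whose solvability is shown by comparing Taylor expansions. The resulting strategy matches a coin that is slightly worse for Max than $F(\tau,r)$. The gap is closed by the continuity of the value of a stochastic game in its transition probabilities~\cite{Sol03}.

The simplest earlier proofs that we know, and the closest to ours, are those of Avni, Jecker, and \v{Z}ikeli\'c~\cite{AJZ21} for Richman and for poorman bidding. There, Max bids in proportion to his budget, or to a spare part of it, and a multiplicative invariant is played against an upper bound on the budget. The two mechanisms are analyzed separately, and the analysis again passes through a perturbed coin. For Richman bidding, recent work~\cite{AAE26} lists the constructions of~\cite{AHC19} and~\cite{AJZ21} as the two known ones.

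Our proof starts from an identity. Let $X$ and $Y$ be the budgets of Max and Min, let $p=F(\tau,r)$, and define Max's {\em surplus} as
\[
S=\frac{(1-r)X-rY}{1+\tau}.
\]
When Max wins with a bid $b$, the surplus falls by exactly $(1-p)b$. When Min wins with a bid $b$, it rises by exactly $pb$. These are the fair odds for a coin with bias $p$. To see how this helps, suppose that Max only wants to win many biddings, and let him always bid $\eta S$ for a small constant $\eta$. A win multiplies $S$ by $1-\eta(1-p)$, and a loss multiplies it by at least $1+\eta p$. The surplus cannot grow without bound, so he wins at least a fraction $p-O(\eta)$ of the biddings. On a general strongly-connected graph, he multiplies this bid by a number that depends on the vertex, and the same computation applies.

Several ingredients are borrowed. Weighting the bids by differences of potentials, and the inequality in Lemma~\ref{lem:energy}, come from~\cite{AHC19,AHI18,AHZ19}. For $\tau\in\{0,1\}$, our strategy is essentially that of~\cite{AJZ21}. That paper also uses the linear forms $X+\tau Y$ and $Y+\tau X$ to state results on all-pay taxman bidding, and for $\tau<1$ the surplus is a combination of these forms. The analysis of a fixed-fraction bet, and the mixing of such bets in Section~\ref{sec:exact}, are taken from Shafer and Vovk's game-theoretic proof of the strong law of large numbers~\cite[Chapter~3]{SV01}. What we add is the observation that the surplus turns every taxman game into their betting game at the exact bias $F(\tau,r)$. This removes the auxiliary walk, the perturbed coin, the continuity theorem, and the distinction between mechanisms. All the lemmas we need are proved below.

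\section{Preliminaries}
A {\em mean-payoff game} is $\G=\langle V,E,w\rangle$, where $\langle V,E\rangle$ is a finite directed graph and $w:V\to\Real$ assigns weights. Throughout, the graph is strongly connected, and the set $N(v)$ of successors of each vertex $v$ is nonempty. For an infinite path $v_1,v_2,\ldots$, the {\em energy} after $n$ rounds is $E_n=\sum_{i=1}^n w(v_i)$, and the {\em payoff} is $\liminf_{n\to\infty}E_n/n$.

\paragraph*{Taxman bidding}
Fix $\tau\in[0,1]$. Max holds a budget $X$ and Min holds a budget $Y$. In every round, each of them submits a nonnegative bid that is at most his or her budget. The higher bidder moves the token to a successor of the current vertex, and ties are resolved by an arbitrary rule. If the winning bid is $b$, the budgets become\footnote{The itemized rule in the preliminaries of the arXiv version of~\cite{AHZ19} writes $(1-\tau)b$ for the loser's gain. Its verbal definition and its mean-payoff theorem use $\tau b$, as we do.}
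\[
(X-b,\;Y+\tau b)\ \text{ if Max wins,}\qquad (X+\tau b,\;Y-b)\ \text{ if Min wins.}
\]
Max's {\em ratio} is $X/(X+Y)$ and Min's is $Y/(X+Y)$. We choose the unit of money so that $X+Y=1$ at the start, and we never rescale afterwards. The total cannot increase, so $X\le 1$ at all times. A {\em strategy} maps each history to a legal bid and a successor. It {\em guarantees} a property if the property holds from every initial vertex and against every strategy of the opponent.

\begin{definition}
{\bf (Mean-payoff value)} A number $c$ is the {\em value} of $\G$ with respect to $\tau$ and $r\in(0,1)$ if the following hold for all $\epsilon>0$. From any initial ratio above $r$, Max can guarantee a payoff greater than $c-\epsilon$. From any initial ratio above $1-r$, Min can guarantee a payoff of at most $c+\epsilon$.
\end{definition}

\paragraph*{Random-turn based games}
The game $\RTB^p(\G)$ has no budgets. In each round, an independent coin gives the move to Max with probability $p$ and to Min otherwise.\footnote{In~\cite{AHZ19}, a round at $v$ is modeled by two steps, each of weight $w(v)$. This does not change the payoff.} Its value $\MP(\RTB^p(\G))$ is the number $c$ such that Max can ensure an expected payoff of at least $c$ and Min can ensure an expected payoff of at most $c$. That such a number exists will follow from Lemma~\ref{lem:potential}.

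We use one fact from probability, the strong law for bounded martingale differences: if $\xi_1,\xi_2,\ldots$ are uniformly bounded, adapted to a filtration $(\mathcal F_i)$, and satisfy $\mathbb E[\xi_i\mid\mathcal F_{i-1}]=0$, then $\frac1n\sum_{i\le n}\xi_i\to0$ almost surely. It follows from Azuma's inequality~\cite{Azu67} and the Borel--Cantelli lemma.

\section{Mean-Payoff Taxman Games}
\subsection{The theorem and its two halves}

\begin{theorem}[\cite{AHZ19}]\label{thm:main}
Let $\G$ be a strongly-connected mean-payoff game, let $\tau\in[0,1]$, and let $r\in(0,1)$. The value of $\G$ with respect to $\tau$ and $r$ exists and equals $\MP(\RTB^{F(\tau,r)}(\G))$.
\end{theorem}

We compare both games with the solution of one equation.

\begin{definition}
{\bf (Potential)} For $p\in(0,1)$, a {\em $p$-potential} of $\G$ is a pair $(h,c)$, with $h:V\to\Real$ and $c\in\Real$, such that for all $v\in V$,
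\begin{equation}\label{eq:pot}
c+h(v)=w(v)+p\max_{u\in N(v)}h(u)+(1-p)\min_{u\in N(v)}h(u).
\end{equation}
\end{definition}

The {\em dual} of $\G$ is obtained by negating the weights and exchanging the players. Negating~\eqref{eq:pot} shows that $(-h,-c)$ is a $(1-p)$-potential of the dual. A path with payoff at least $-x$ in the dual has $\limsup_n E_n/n\le x$ in $\G$, and hence payoff at most $x$.

\begin{lemma}\label{lem:potential}
For every $p\in(0,1)$, the game $\G$ has a $p$-potential $(h,c)$, and $c=\MP(\RTB^p(\G))$.
\end{lemma}

\begin{lemma}\label{lem:bidding}
Let $(h,c)$ be an $F(\tau,r)$-potential of $\G$, and let $\epsilon>0$. From any initial ratio above $r$, Max can guarantee a payoff greater than $c-\epsilon$ in the taxman game.
\end{lemma}

\begin{proof}[Proof that Lemmas~\ref{lem:potential} and~\ref{lem:bidding} imply Theorem~\ref{thm:main}]
Let $p=F(\tau,r)$. Then $1-p=F(\tau,1-r)$. Both numbers are positive, so $p\in(0,1)$. Take $(h,c)$ from Lemma~\ref{lem:potential}. Lemma~\ref{lem:bidding} gives Max's strategy. Applied to the dual, with $1-r$ and $(-h,-c)$, it gives Min's strategy.
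\end{proof}

\subsection{The worth of a move}
Fix a $p$-potential $(h,c)$ and a number $H>0$ with $\max h-\min h\le H$. For a vertex $v$, choose successors $v^+$ and $v^-$ that respectively maximize and minimize $h$ on $N(v)$. The {\em strength} of $v$ is
\[
\St(v)=h(v^+)-h(v^-)\in[0,H].
\]
Consider a play $v_1,v_2,\ldots$ of either the bidding game or the random-turn based game. Let $\chi_i=1$ if Max moves in round $i$, let $\chi_i=0$ otherwise, and put
\[
\xi_i=(\chi_i-p)\,\St(v_i)\in[-H,H].
\]
Thus $\sum_i\xi_i$ measures how far Max is ahead of a $p$-fraction of the moves, when each move is weighted by its strength.

\begin{lemma}\label{lem:energy}
If Max always moves from $v$ to $v^+$, then $E_n\ge nc+\sum_{i=1}^n\xi_i-H$ for all $n$.
\end{lemma}
\begin{proof}
Whoever moves in round $i$, we have $h(v_{i+1})\ge h(v_i^-)+\chi_i\St(v_i)$. Hence, by~\eqref{eq:pot},
\[
w(v_i)=c+h(v_i)-h(v_i^-)-p\,\St(v_i)\ \ge\ c+\xi_i+h(v_i)-h(v_{i+1}).
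\]
Sum over $i\le n$ and use $h(v_1)-h(v_{n+1})\ge-H$.
\end{proof}

Lemma~\ref{lem:potential} does not involve bidding and is standard. The existence claim is a special case of~\cite{GG04}. We include the usual vanishing-discount argument (see~\cite{Put05}).

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
For $f:V\to\Real$, let $(Af)(v)=p\max_{N(v)}f+(1-p)\min_{N(v)}f$. The operator $A$ is nonexpansive in the maximum norm and commutes with adding constants. Let $W=\max|w|$. For $\lambda\in[\frac12,1)$, the contraction $f\mapsto w+\lambda Af$ has a fixed point $f_\lambda$, and $|f_\lambda|\le W/(1-\lambda)$. Set $h_\lambda=f_\lambda-\max f_\lambda$ and $c_\lambda=(1-\lambda)\max f_\lambda$. Then
\[
c_\lambda+h_\lambda=w+\lambda Ah_\lambda,\qquad |c_\lambda|\le W,\qquad \max h_\lambda=0.
\]
Since $h_\lambda\le0$, every edge $\langle v,u\rangle$ satisfies $(Ah_\lambda)(v)\le(1-p)h_\lambda(u)$, and therefore
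\[
h_\lambda(v)\le 2W+\tfrac{1-p}{2}\,h_\lambda(u).
\]
So a lower bound on $h_\lambda(v)$ gives one on $h_\lambda(u)$. Every vertex is reachable in fewer than $|V|$ steps from a vertex where $h_\lambda=0$, so $h_\lambda$ is bounded independently of $\lambda$. Along some sequence $\lambda\to1$, the pair $(h_\lambda,c_\lambda)$ converges, and its limit $(h,c)$ satisfies~\eqref{eq:pot}.

In $\RTB^p(\G)$, let Max always move from $v$ to $v^+$. Given everything that precedes the $i$-th toss, $v_i$ is known and $\chi_i$ has mean $p$. The $\xi_i$ are thus bounded martingale differences, and $\frac1n\sum_{i\le n}\xi_i\to0$ almost surely. By Lemma~\ref{lem:energy}, the payoff is almost surely at least $c$, whatever Min does. The same argument in the dual gives Min a strategy under which the payoff is almost surely at most $c$.
\end{proof}

\subsection{Sizing the bids}
We return to the bidding game and set $p=F(\tau,r)$. Let $X_i$ and $Y_i$ be the budgets at the start of round $i$, and let
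\[
S_i=\frac{(1-r)X_i-rY_i}{1+\tau}
\]
be the surplus. We always have $S_i\le X_i\le1$, and $S_1>0$ exactly when Max's initial ratio is above $r$.

\begin{lemma}\label{lem:surplus}
If Max bids $b$ in round $i$, then $S_{i+1}\ge S_i-(\chi_i-p)\,b$.
\end{lemma}
\begin{proof}
If Max wins, the surplus falls by $\frac{(1-r)+r\tau}{1+\tau}\,b=(1-p)b$. If Min wins, her bid is some $b'\ge b$, and the surplus rises by $\frac{(1-r)\tau+r}{1+\tau}\,b'=pb'\ge pb$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bidding}]
Choose $\eta>0$ with $\eta H\le\frac12$ and $\eta H^2<\epsilon$. Max's strategy is:
\begin{center}
{\em in round $i$, bid $\eta\cdot\St(v_i)\cdot S_i$, and move to $v_i^+$ upon winning.}
\end{center}
If $S_i>0$, this bid lies between $0$ and $S_i\le X_i$, so it is legal, and Lemma~\ref{lem:surplus} gives $S_{i+1}\ge S_i(1-\eta\xi_i)>0$. By induction, all the bids are legal, and for every $n$,
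\begin{equation}\label{eq:product}
S_1\prod_{i=1}^n(1-\eta\xi_i)\ \le\ S_{n+1}\ \le\ 1.
\end{equation}
Take logarithms and use $\ln(1-x)\ge-x-x^2$, which holds for $|x|\le\frac12$. This gives $\ln S_1-\eta\sum_{i\le n}\xi_i-n\eta^2H^2\le0$. Together with Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:final}
E_n\ \ge\ n\,(c-\eta H^2)+\frac{\ln S_1}{\eta}-H.
\end{equation}
Hence the payoff is at least $c-\eta H^2>c-\epsilon$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Removing the error}\label{sec:exact}
The strategy above depends on $\epsilon$. Max can avoid this by dividing his surplus among countably many accounts, each with its own rate $\eta$. This is of most interest under Richman bidding, where a larger ratio does not buy a better coin.

\begin{theorem}\label{thm:exact}
In the setting of Theorem~\ref{thm:main}, let $c=\MP(\RTB^{F(\tau,r)}(\G))$. From any initial ratio above $r$, Max can guarantee $\liminf_n E_n/n\ge c$. From any initial ratio above $1-r$, Min can guarantee $\limsup_n E_n/n\le c$.
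\end{theorem}
\begin{proof}
By duality, it suffices to consider Max. For $k\ge1$, let $\eta_k=2^{-k}/H$, and define the balance of account $k$ at the start of round $n$ as
\[
M_{k,n}=2^{-k}S_1\prod_{i<n}(1-\eta_k\xi_i)>0.
\]
In round $n$, Max bids $\St(v_n)\sum_k\eta_kM_{k,n}$ and moves to $v_n^+$ upon winning. We claim that $\sum_kM_{k,n}\le S_n$ for all $n$. Equality holds for $n=1$. If the claim holds for $n$, then the bid is at most $S_n/2$, so it is legal, and Lemma~\ref{lem:surplus} gives
\[
S_{n+1}\ \ge\ \sum_kM_{k,n}-\xi_n\sum_k\eta_kM_{k,n}\ =\ \sum_kM_{k,n+1}.
\]
In particular, $M_{k,n+1}\le S_{n+1}\le1$. So~\eqref{eq:product}, and with it~\eqref{eq:final}, holds with $2^{-k}S_1$ and $\eta_k$ in place of $S_1$ and $\eta$. The payoff is therefore at least $c-2^{-k}H$ for every $k$.
\end{proof}

\section{Discussion}
The bidding game and the random-turn based game have the same value because in both, Max can keep the long-run average of the $\xi_i$ from being negative. In one game this is the law of large numbers. In the other, a negative average would let him accumulate more money than the game contains.

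The payment rule enters only through Lemma~\ref{lem:surplus} and the bounds $S_i\le X_i\le1$. That lemma also explains the formula for $F$. The line of budgets with ratio $r$ separates the positions Max wants from those Min wants. A unit bid paid by Min and a unit bid paid by Max displace the budgets from this line in opposite directions, by amounts in proportion $r+\tau(1-r)$ to $(1-r)+\tau r$. The bias $F(\tau,r)$ is the one for which these odds are fair.

\end{document}
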